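\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\def\R{\mathbb R}
\def\A{\mathbb A}
\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\E{\mathcal E}
\def\O{\mathcal O}
\def\M{\mathcal M}
\def\SSS{\mathcal S}
\def\Whit{\mathcal W}
\def\g{\mathfrak g}
\def\h{\mathfrak h}
\def\m{\mathfrak m}
\def\n{\mathfrak n}
\def\p{\mathfrak p}
\def\e{\mathbf e}
\def\GL{{\rm GL}}
\def\Hom{{\rm Hom}}
\def\Aut{{\rm Aut}}
\def\Res{{\rm Res}}
\def\Sym{{\rm Sym}}
\def\diag{{\rm diag}}
\def\sP{{}^\sigma\Pi}

\title[Exterior and symmetric square $L$-functions]{A short proof of the rationality results for the exterior and the symmetric square $L$-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

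\begin{document}

\begin{abstract}
Let $\Pi$ be a cohomological cuspidal representation of $\GL_{2n}$ over a totally real field, whose exterior square $L$-function has a pole at $s=1$. Grobner related the residue at this pole, and the value at $s=1$ of the symmetric square $L$-function, to the central $L$-value and the Whittaker periods of $\Pi$. We give a simpler proof of his theorems. The archimedean period is shown to be non-zero by applying Frobenius reciprocity to one character of a compact torus. At the ramified places we use test vectors whose zeta integrals are rational volumes, common to all conjugates of $\Pi$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{General background}
The finite part of a cohomological cuspidal representation of a general linear group has two rational structures. One comes from its Whittaker model, the other from the cohomology of a locally symmetric space. Their ratio is a period, studied by Harder \cite{harder}, Mahnkopf \cite{mahnkopf} and Raghuram--Shahidi \cite{RS}. Whenever a zeta integral can be read as the integral of a cohomology class over a cycle, one may hope to express an $L$-value by such periods. For values and residues at $s=1$ this was done by Grobner--Harris--Lapid \cite{GHL} in the Asai case, by Balasubramanyam--Raghuram \cite{BR} in the adjoint case, and by Grobner \cite{grobner} for the exterior and the symmetric square.

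The global part of such an argument is formal. The work lies in two local questions: whether the archimedean integral is non-zero on the cohomology class, and how the ramified integrals behave under $\Aut(\C)$. The purpose of this paper is to give short answers to both in the setting of \cite{grobner}.

\subsection{The results and their proof}\label{sect:results}
Let $F$ be a totally real field, $n\geq 2$ and $G=\GL_{2n}/F$. Throughout, $\Pi$ is a unitary cuspidal automorphic representation of $G(\A)$, cohomological with respect to a self-dual irreducible algebraic representation $E_\mu$. We take $\Pi$ to be self-dual with trivial central character, which is automatic if its exterior square $L$-function has a pole at $s=1$, cf.\ \cite{JSext}. Let $S$ be a finite set of places, containing the archimedean ones, outside of which $\Pi$ and a fixed additive character $\psi$ are unramified. The Whittaker periods $p^t(\Pi)$ and $p^b(\Pi)$, in top and bottom degree, are recalled in \S\ref{sect:periods}. The main theorem is the following, cf.\ \cite[Thm.\ 1.1]{grobner}.

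\begin{thm}\label{thm:ext}
Suppose that $L^S(s,\Pi,\Lambda^2)$ has a pole at $s=1$. For all $\sigma\in\Aut(\C)$, the archimedean period $p^t(\sP_\infty)$ of \S\ref{sect:nonvanishing} is a well-defined non-zero number, and
$$
\sigma\left(\frac{L(\tfrac12,\Pi_f)\,\Res_{s=1}L^S(s,\Pi,\Lambda^2)}{p^t(\Pi)\,p^t(\Pi_\infty)}\right)
=\frac{L(\tfrac12,\sP_f)\,\Res_{s=1}L^S(s,\sP,\Lambda^2)}{p^t(\sP)\,p^t(\sP_\infty)}.
$$
In particular, the quotient in brackets lies in the number field $\Q(\Pi_f)$.
\end{thm}

We keep Grobner's global strategy. A top-degree class is integrated over the cycle attached to $H=\GL_n\times\GL_n$, as in Ash--Ginzburg \cite{AshG}, and the result is computed by the zeta integral of Bump--Friedberg \cite{BF}. The proof differs from his in three respects.

First, the non-vanishing at infinity is deduced in \cite{grobner} from a theorem of Sun \cite{sun}, which rests on a construction of invariant functionals by cohomological induction and on automatic continuity. Chen--Jiang--Lin--Tian \cite{CJLT} later gave another route. They define an invariant functional by a compact integral and then build a vector in the minimal $K$-type by classical invariant theory. We use neither theorem, but prove the non-vanishing in about a page (Thm.\ \ref{thm:nonvanishing}). We borrow the compact integral from \cite{CJLT} (see Wang \cite{wang} for an analogue), and from \cite{sun} the transversality of $\h$ to a suitable Borel subalgebra. The new point is that Frobenius reciprocity then yields the whole cocycle from one character of ${\rm SO}(2)^n$, so that the minimal $K$-type need never be determined. As on the earlier routes, a multiplicity one theorem, here \cite{AG}, identifies the constructed functional with the zeta integral.

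Secondly, the ramified integrals are treated in Matringe's appendix to \cite{grobner} through the asymptotics of Whittaker functions. (A formal power series argument in a related case is given in \cite[\S4.3]{GHL}.) We take Whittaker functions which are compactly supported, modulo the unipotent group, on the mirabolic subgroup. This device is classical, cf.\ \cite{JPSS} and \cite[Cor.\ 3.3]{matringe}. We choose them so that the integrand itself does not depend on $\sigma$ (Lem.\ \ref{lem:test}), and no equivariance remains to be proved.

Thirdly, we need neither Shalika models nor the theorem that the pole at $s=1$ persists under $\Aut(\C)$. The residue for $\sP$ may be read as zero if there is no pole. (This case does not in fact occur, by \cite[Thm.\ 3.6.2]{GR} and \cite{JSext}.)

The same test vectors give the other two theorems of Grobner, \cite[Thm.\ 1.3 and Thm.\ 1.4]{grobner}. The first of them is a variant of results in \cite{GHL} and \cite{BR}.

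\begin{thm}\label{thm:RS}
For all $\sigma\in\Aut(\C)$, the archimedean period $p(\sP_\infty)$ of \S\ref{sect:RSarch} is a well-defined non-zero number, and
$$
\sigma\left(\frac{\Res_{s=1}L^S(s,\Pi\times\Pi)}{p^t(\Pi)\,p^b(\Pi)\,p(\Pi_\infty)}\right)
=\frac{\Res_{s=1}L^S(s,\sP\times\sP)}{p^t(\sP)\,p^b(\sP)\,p(\sP_\infty)}.
$$
In particular, the quotient in brackets lies in $\Q(\Pi_f)^\times$.
\end{thm}

\begin{thm}\label{thm:sym}
Suppose that $L^S(s,\Pi,\Lambda^2)$ has a pole at $s=1$, and put $p^b(\sP_\infty):=p(\sP_\infty)/p^t(\sP_\infty)$. For all $\sigma\in\Aut(\C)$,
$$
\sigma\left(\frac{L(\tfrac12,\Pi_f)\,p^b(\Pi)\,p^b(\Pi_\infty)}{L^S(1,\Pi,\Sym^2)}\right)
=\frac{L(\tfrac12,\sP_f)\,p^b(\sP)\,p^b(\sP_\infty)}{L^S(1,\sP,\Sym^2)}.
$$
In particular, the quotient in brackets lies in $\Q(\Pi_f)$.
\end{thm}

We make no regularity assumption on $\mu$, and $L(\tfrac12,\Pi_f)$ may vanish. No result of \cite{grobner} is used.

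\section{Notation and conventions}

\subsection{Groups}\label{sect:groups}
Let $d=[F:\Q]$, let $\O$ be the ring of integers and $S_\infty$ the set of real places of $F$, and let $\psi$ be a non-trivial character of $F\backslash\A$. We write $U\subset G$ for the upper triangular unipotent group, with its character $\psi(u)=\psi(\sum_i u_{i,i+1})$. The row vector $(0,\dots,0,1)$, of any length, is denoted $\e$, and $P\subset G$ is its stabilizer.

Let $\theta$ be conjugation by $\diag(1,-1,\dots,1,-1)$, and let $H\cong\GL_n\times\GL_n$ be its group of fixed points. We write $h=(h_1,h_2)$, where $h_1$ acts on the odd and $h_2$ on the even coordinates, and we put $\chi(h):=|\det h_1/\det h_2|$. The character $\psi$ is trivial on $U_H:=U\cap H$.

Let $K=\prod_{v\in S_\infty}{\rm O}(2n)\subset G_\infty$ and $K_H=K\cap H_\infty$. Let $A_G=\R_{>0}$ be embedded diagonally in the centre of $G_\infty$, and put $\m_G=\g_\infty/\mathfrak a_G$. The complexification $\p$ of $\m_G/\mathfrak k$ is the space of $d$-tuples of complex symmetric matrices, modulo the line spanned by the identity. Let $\p_H$ be its $\theta$-fixed subspace. Then
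$$\dim\p_H=t:=dn(n+1)-1,\qquad \dim\p=t+b,\quad\text{where } b:=dn^2.$$
Define characters of $K$ by $\epsilon_0(k)=\prod_v\det(k_v)^{n-1}$ and $\epsilon_1(k)=\prod_v\det(k_v)^{n}$. An element $k\in\GL_m$ acts on symmetric matrices with determinant $\det(k)^{m+1}$. Hence $K_H$ acts on $\Lambda^t\p_H$ by $\epsilon_0$, and $K$ acts on $\Lambda^{t+b}\p$ by $\epsilon_0\epsilon_1$.

\subsection{Measures}\label{sect:measures}
At a finite place, $\O_v$, $G(\O_v)$ and $H(\O_v)$ have volume $1$. We normalize the measure on $F_\infty$ so that $F\backslash\A$ has volume $1$, and we use product measures on $\A^m$, $U$ and $U_H$. For a local or global Schwartz--Bruhat function $\Phi$ we write $\hat\Phi(0)=\int\Phi$.

Fix real generators $X_H$ of $\Lambda^t\p_H$ and $X_G$ of $\Lambda^{t+b}\p$. The invariant top form with value $1$ on $X_H$ gives an orientation and a measure on $H_\infty/A_GK_H^\circ$. Together with $dy/y$ on $A_G$ and the probability measure on $K_H^\circ$, it determines the Haar measure on $H_\infty$, which we write as a product of local measures. We do the same for $G_\infty$, using $X_G$. Put
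$$[H]:=A_GH(F)\backslash H(\A),\qquad [G]:=A_GG(F)\backslash G(\A).$$

\subsection{Coefficient modules}\label{sect:coefficients}
We have $E_\mu=\otimes_{v\in S_\infty}E_{\mu_v}$, where $\mu_{1,v}\geq\dots\geq\mu_{2n,v}$ and $\mu_{j,v}=-\mu_{2n+1-j,v}$. Each $E_{\mu_v}$ has a non-degenerate invariant bilinear form and a non-zero $H(\C)$-invariant linear form, both unique up to scalars, cf.\ \cite[Prop.\ 6.3.1]{GR}. For each self-dual highest weight we fix the representation and these two forms over $\Q$. Their tensor products are denoted $\langle\cdot,\cdot\rangle$ and $T_\mu\in E_\mu^\vee$.

For $\sigma\in\Aut(\C)$ put ${}^\sigma\!\mu=(\mu_{\sigma^{-1}v})_v$. Applying $\sigma$ to coordinates and permuting the factors is a $\sigma$-linear $G(F)$-isomorphism $E_\mu\to E_{{}^\sigma\!\mu}$. It is compatible with both forms.

\section{Cohomological cusp forms and their periods}
This section recalls the standard framework in which the theorems are stated.

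\subsection{Cohomological cusp forms}\label{sect:cusp}
We use the following facts, for which we refer to Clozel \cite[\S3]{clozel}, in particular Thm.\ 3.13 and Lem.\ 3.14, and to \cite[\S3]{GR} and \cite[\S3]{BR}.

For $\sigma\in\Aut(\C)$, the twist $\sP_f=\Pi_f\otimes_\sigma\C$ is the finite part of a cuspidal representation $\sP$ with $(\sP)_v=\Pi_{\sigma^{-1}v}$ for $v\in S_\infty$. It satisfies our standing assumptions, with the weight ${}^\sigma\!\mu$ and the same set $S$. The rationality field $\Q(\Pi_f)$ is a number field, and $\sP=\Pi$ whenever $\sigma$ fixes it. So in each of our theorems the last assertion follows from the displayed identity.

Let $D_k$ be the discrete series representation of ${\rm PGL}_2(\R)$ of lowest weight $k$. At a real place, $\Pi_v$ is unitarily induced from the standard parabolic subgroup $R$ of type $(2,\dots,2)$:
\begin{equation}\label{eq:induced}
\Pi_v\cong{\rm Ind}_{R(\R)}^{G(\R)}\big(D_{k_{1,v}}\otimes\dots\otimes D_{k_{n,v}}\big),\qquad k_{j,v}=2\mu_{j,v}+2(n-j+1).
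\end{equation}
We work with smooth vectors at each real place, and with the algebraic tensor product over $S_\infty$. Since $\Pi_\infty$ is unitary, the differential of the complex computing its cohomology vanishes \cite[II, Prop.\ 3.1]{BW}. Thus, for a character $\epsilon$ of $K/K^\circ$,
\begin{equation}\label{eq:cochains}
H^q(\m_G,K^\circ,\Pi_\infty\otimes E_\mu)[\epsilon]=\Hom_K(\Lambda^q\p\otimes E_\mu^\vee\otimes\epsilon,\Pi_\infty).
\end{equation}
This space is a line for $q=t$ and for $q=b$.

Let $\E_\mu$ be the sheaf on $\SSS_G=[G]/K^\circ$ defined by $E_\mu$. Its compactly supported cohomology can be computed by rapidly decreasing forms \cite[\S5]{borel}, and in this way $H^q(\m_G,K^\circ,\Pi\otimes E_\mu)[\epsilon]$ embeds into $H^q_c(\SSS_G,\E_\mu)$. The map of \S\ref{sect:coefficients} induces a $\sigma$-linear map $\eta\mapsto{}^\sigma\eta$ on $H^q_c$, which takes this subspace onto the corresponding one for $\sP$.

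\subsection{Whittaker periods}\label{sect:periods}
We identify $\Pi$ with its Whittaker model $\Whit^\psi(\Pi)$ by taking the $\psi$-Fourier coefficient along $U$. Let $\mathbf t_\sigma\in\prod_{v\notin S_\infty}P(\O_v)$ be the diagonal matrix such that $\sigma(\psi(\mathbf t_\sigma u\mathbf t_\sigma^{-1}))=\psi(u)$ for all $u\in U(\A_f)$. Then
$${}^\sigma\xi(g):=\sigma(\xi(\mathbf t_\sigma g))$$
defines a $\sigma$-linear $G(\A_f)$-isomorphism $\Whit^\psi(\Pi_f)\to\Whit^\psi(\sP_f)$. It is defined place by place and preserves normalized spherical vectors. All of this applies equally to $\psi^{-1}$.

Fix generators $[\Pi_\infty]^t$ and $[\Pi_\infty]^b$ of the lines \eqref{eq:cochains} for $(q,\epsilon)=(t,\epsilon_0)$ and $(b,\epsilon_1)$, using the $\psi$-model in degree $t$ and the $\psi^{-1}$-model in degree $b$. Do the same for each conjugate of $\Pi$. A finite Whittaker function $\xi_f$ now gives a class
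$$F^q_\Pi(\xi_f):=[\Pi_\infty]^q\otimes\xi_f\in H^q_c(\SSS_G,\E_\mu).$$
A $\Q(\Pi_f)$-structure on the irreducible module $\Pi_f$ is unique up to a scalar. Comparing the two structures gives non-zero numbers $p^q(\sP)$, one for each conjugate of $\Pi$, such that
\begin{equation}\label{eq:periods}
{}^\sigma\big(p^q(\Pi)^{-1}F^q_\Pi(\xi_f)\big)=p^q(\sP)^{-1}F^q_{\sP}({}^\sigma\xi_f),\qquad q\in\{t,b\}.
\end{equation}
See \cite[Def./Prop.\ 3.3]{RS} and \cite[\S3.2]{BR}. These are the Whittaker periods. We use no property of them other than \eqref{eq:periods}.

\subsection{Two $\Aut(\C)$-equivariant integrals}\label{sect:symbols}
The space $\SSS_H=[H]/K_H^\circ$ maps properly to $\SSS_G$. At a neat level $K_f\subset G(\A_f)$, with $K_{H,f}=K_f\cap H(\A_f)$, the two spaces give oriented manifolds of dimensions $t$ and $t+b$. For $K_f$-fixed classes $\eta\in H^t_c(\SSS_G,\E_\mu)$ and $\eta'\in H^b_c(\SSS_G,\E_\mu)$, put
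$$\M_H(\eta):={\rm vol}(K_{H,f})\int_{\SSS_H/K_{H,f}}T_\mu(\eta),\qquad
\M_G(\eta,\eta'):={\rm vol}(K_f)\int_{\SSS_G/K_f}\langle\eta\wedge\eta'\rangle.$$
These do not depend on $K_f$. Pull-back, cup product and evaluation on a fundamental class are defined over $\Q$, and so are the two volumes and the two forms. Therefore
\begin{equation}\label{eq:symbols}
\sigma(\M_H(\eta))=\M_H({}^\sigma\eta),\qquad \sigma(\M_G(\eta,\eta'))=\M_G({}^\sigma\eta,{}^\sigma\eta').
\end{equation}
Now put
$$V:=\Lambda^t\p\otimes E_\mu^\vee\otimes\epsilon_0,\qquad x_\mu:=X_H\otimes T_\mu\in V.$$
By \S\ref{sect:groups}, the vector $x_\mu$ is fixed by $K_H$. Integrating the rapidly decreasing form which represents $F^t_\Pi(\xi_f)$, we get, by our choice of measures,
\begin{equation}\label{eq:linear}
\M_H(F^t_\Pi(\xi_f))=\int_{[H]}\varphi(h)\,dh,
\end{equation}
where $\varphi\in\Pi$ is the cusp form with Whittaker function $[\Pi_\infty]^t(x_\mu)\otimes\xi_f$.

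\section{An integral representation of the residue}

\subsection{The integral of Bump--Friedberg}
For a local Whittaker function $\xi_v$, a function $\Phi_v\in\mathscr S(F_v^n)$ and a real number $w\geq0$, let
$$Z_v(s,w;\xi_v,\Phi_v):=\int_{U_H(F_v)\backslash H(F_v)}\xi_v(h)\,\Phi_v(\e h_2)\,|\det h|^{s/2}\chi(h)^{w-1/2}\,dh.$$
At $(s,w)=(1,0)$ the character in the integrand is $|\det h_2|$. We write $Z_\infty$ for the product over $S_\infty$. We quote the basic properties of these integrals \cite{BF} in the form given by Matringe \cite[\S3.2, Prop.\ 3.4, Prop.\ 3.5, Thm.\ 4.2, Thm.\ 4.4]{matringe}, whose variable is our $s/2$.

\begin{thm}\label{thm:BF}
Let $\Sigma$ be a cuspidal representation of $G(\A)$ with trivial central character, and let $w\geq0$.
\begin{enumerate}
\item If $\Sigma_v$ and $\psi_v$ are unramified, $\xi_v$ is spherical with $\xi_v(1)=1$, and $\Phi_v$ is the characteristic function of $\O_v^n$, then $Z_v=L(\tfrac s2+w,\Sigma_v)L(s,\Sigma_v,\Lambda^2)$.
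\item If $v$ is real, then $Z_v$ converges absolutely and is holomorphic on a half-plane $\Re(s)>1-\varepsilon$, and $Z_v(1,w;\xi_v,\Phi_v)\neq0$ for some $\xi_v$ and $\Phi_v$.
\item If $\varphi\in\Sigma$ has Whittaker function $\otimes_v\xi_v$ and $\Phi=\otimes_v\Phi_v$, then $\prod_vZ_v$ converges for $\Re(s)\gg0$ and continues meromorphically. At $s=1$ it has at most a simple pole, with residue
$$\frac{\hat\Phi(0)}{dn}\int_{[H]}\varphi(h)\chi(h)^w\,dh.$$
\end{enumerate}
\end{thm}

The constant in (3) is left unspecified in \cite{matringe}, so we check it. Our unipotent quotients have volume $1$, so the unfolding identity reads
$$\prod_vZ_v=\int_{H(F)\backslash H(\A)}\varphi(h)\sum_{0\neq y\in F^n}\Phi(yh_2)\,|\det h|^{s/2}\chi(h)^{w-1/2}\,dh.$$
The pole comes from the term $\hat\Phi(0)|\det h_2|^{-1}$ of the Poisson formula, integrated over $|\det h|\leq1$. Here the integration along $A_G$ contributes $\int_0^1y^{dn(s-1)}\,dy/y=1/(dn(s-1))$.

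\subsection{Test vectors at the finite places}\label{sect:test}
The next lemma serves for both the Bump--Friedberg and the Rankin--Selberg integral. In it, groups stand for their $F_v$-points.

\begin{lem}\label{lem:test}
Let $v$ be a finite place. There are $\xi_v\in\Whit^{\psi}(\Pi_v)$ and $\xi'_v\in\Whit^{\psi^{-1}}(\Pi_v)$, functions $\Phi_v\in\mathscr S(F_v^n)$ and $\Phi'_v\in\mathscr S(F_v^{2n})$ of integral $1$, and a diagonal matrix $a$, such that
$$h\mapsto{}^\sigma\xi_v(h)\,\Phi_v(\e h_2)\qquad\text{and}\qquad g\mapsto{}^\sigma\xi_v(g)\,{}^\sigma\xi'_v(g)\,\Phi'_v(\e g)$$
do not depend on $\sigma\in\Aut(\C)$. They are positive integer multiples of the characteristic functions of $U_HaJ_H$ and $UaJ_G$, for compact open subgroups $J_H\subset H$ and $J_G\subset G$.
\end{lem}

\begin{proof}
Choose a diagonal $a\in P$ such that $\psi$ is trivial on $U\cap aP(\O_v)a^{-1}$. Define $f$ on $P$ by $f(uak)=\psi(u)$ for $u\in U$ and $k\in P(\O_v)$, and by $f=0$ outside $UaP(\O_v)$. By Gelfand--Kazhdan \cite{GK}, every smooth $(U,\psi)$-equivariant function on $P$ with compact support modulo $U$ is the restriction of an element of $\Whit^\psi(\Pi_v)$. So we may take $\xi_v|_P=f$, and likewise $\xi'_v|_P=\bar f$. We have
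$$\mathbf t_\sigma\, uak=(\mathbf t_\sigma u\mathbf t_\sigma^{-1})\,a\,(\mathbf t_\sigma k),\qquad \mathbf t_\sigma k\in P(\O_v).$$
Hence ${}^\sigma\xi_v|_P=f$ and ${}^\sigma\xi'_v|_P=\bar f$ for all $\sigma$. The function $f\bar f$ is the characteristic function of $UaP(\O_v)$. By the Iwasawa decomposition of $Q:=P\cap H$ and the triviality of $\psi$ on $U_H$, the restriction $f|_Q$ is the characteristic function of $U_HaQ(\O_v)$.

Let $J$ be a principal congruence subgroup, of level $\wp_v^N$ with $N\geq1$, which fixes $\xi_v$ and $\xi'_v$. It also fixes their twists. Let $\Phi_v$ and $\Phi'_v$ be the characteristic functions of the classes of $\e$ modulo $\wp_v^N$, divided by their volumes. Then $\Phi_v(\e h_2)$ has support $Q(J\cap H)$ and $\Phi'_v(\e g)$ has support $PJ$. The lemma follows, with $J_H=Q(\O_v)(J\cap H)$ and $J_G=P(\O_v)J$.
\end{proof}

From now on $\xi_f$, $\xi'_f$, $\Phi_f$ and $\Phi'_f$ are the products of these data at the finite places in $S$ and of the normalized unramified data outside $S$.

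\begin{prop}\label{prop:residue}
Each $L^S(s,\sP,\Lambda^2)$ has at most a simple pole at $s=1$. There are $r\in\Q_{>0}$ and $\rho>0$, independent of $\sigma$, such that
\begin{multline*}
\hat\Phi_\infty(0)\int_{[H]}\varphi(h)\chi(h)^w\,dh\\
=r\rho^w\,L^S(\tfrac12+w,\sP)\,\Res_{s=1}L^S(s,\sP,\Lambda^2)\;Z_\infty(1,w;\xi_\infty,\Phi_\infty)
\end{multline*}
for all $w\geq0$, $\Phi_\infty=\otimes_{v\in S_\infty}\Phi_v$ and $\xi_\infty\in\Whit^\psi(\sP_\infty)$. Here $\varphi\in\sP$ has Whittaker function $\xi_\infty\otimes{}^\sigma\xi_f$.
\end{prop}

\begin{proof}
At a finite place $v\in S$, Lem.\ \ref{lem:test} shows that $Z_v(s,w;{}^\sigma\xi_v,\Phi_v)$ is $|\det a|^{s/2}\chi(a)^{w-1/2}$ times a positive rational number independent of $\sigma$. At $s=1$ this is a positive rational multiple of $\chi(a)^w$. The places outside $S$ contribute $L^S(\tfrac s2+w,\sP)L^S(s,\sP,\Lambda^2)$, whose first factor is entire. Now apply Thm.\ \ref{thm:BF}(3). Taking $w=1$ and archimedean data as in (2) shows that the pole is at most simple, because $L^S(\tfrac32,\sP)\neq0$. Taking residues gives the formula.
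\end{proof}

\section{Rationality for the exterior square $L$-function}
In this section we assume that $L^S(s,\Pi,\Lambda^2)$ has a pole at $s=1$.

\subsection{An invariant functional at infinity}

\begin{lem}\label{lem:invariant}
For every $\sigma$ and every real place $v$ there is a non-zero continuous $H(F_v)$-invariant functional $\ell_v$ on $\Whit^\psi((\sP)_v)$ such that $Z_v(1,0;\xi_v,\Phi_v)=\hat\Phi_v(0)\,\ell_v(\xi_v)$.
\end{lem}

\begin{proof}
First let $\sigma=1$. Fix $\Phi^0_\infty$ of integral $1$. For small $w>0$ we have $L^S(\tfrac12+w,\Pi)\neq0$, so Prop.\ \ref{prop:residue} gives
$$Z_\infty(1,w;h\cdot\xi_\infty,\Phi_\infty)=\chi(h)^{-w}\,\hat\Phi_\infty(0)\,Z_\infty(1,w;\xi_\infty,\Phi^0_\infty),\qquad h\in H_\infty.$$
Since $\chi^w\leq1+\chi$ for $0\leq w\leq1$, this persists at $w=0$ by dominated convergence. Fix data with non-zero integrals at the real places other than $v$, by Thm.\ \ref{thm:BF}(2). We obtain the asserted formula, with $\ell_v$ invariant and non-zero. It is continuous by the Banach--Steinhaus theorem, being a pointwise limit of integrals over compact sets.

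The real components of $\sP$ are those of $\Pi$, permuted. So it remains to see that the assertion does not depend on the additive character. Changing that character replaces $\xi_v(g)$ by $\xi_v(ag)$ for a diagonal $a\in P(\R)$, and this multiplies $Z_v(1,0;\cdot,\cdot)$ by a positive constant.
\end{proof}

\subsection{Non-vanishing of the archimedean period}\label{sect:nonvanishing}
Put $\ell=\otimes_{v\in S_\infty}\ell_v$ and
$$c^t(\Pi_\infty):=\ell\big([\Pi_\infty]^t(x_\mu)\big),\qquad p^t(\Pi_\infty):=c^t(\Pi_\infty)^{-1},$$
and similarly for $\sP$. The next theorem justifies the second definition.

\begin{rem}\label{rem:normalization}
Thus $c^t(\Pi_\infty)$ is the archimedean zeta integral of the vector $[\Pi_\infty]^t(x_\mu)$, for any $\Phi_\infty$ of integral $1$. It does not involve $\Pi_f$. Written out in bases of $\p$ and $E_\mu$, it is the sum which defines the archimedean period in \cite[\S7.1]{grobner}. There the sum carries a further constant made of zeta values of $F$, while the scale of $\Phi_\infty$ is left free and is adjusted with $\sigma$. Our conventions fix this overall scalar once, for all $\sigma$. The product $p^t(\Pi)p^t(\Pi_\infty)$ is unaffected by rescaling the generator $[\Pi_\infty]^t$.
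\end{rem}

\begin{thm}\label{thm:nonvanishing}
We have $c^t(\sP_\infty)\neq0$ for all $\sigma\in\Aut(\C)$.
\end{thm}

\begin{proof}
We use only \S\ref{sect:cusp} and Lem.\ \ref{lem:invariant}, so we drop $\sigma$ from the notation. By Aizenbud--Gourevitch \cite{AG}, the continuous $H(\R)$-invariant functionals on an irreducible Casselman--Wallach representation of $\GL_{2n}(\R)$ form a space of dimension at most one. Moreover, $\Hom_K(V,\Pi_\infty)$ is the line spanned by $[\Pi_\infty]^t$. Hence it suffices to find one product $\lambda=\otimes_v\lambda_v$ of such functionals and one $\mathcal A\in\Hom_K(V,\Pi_\infty)$ with $\lambda(\mathcal A(x_\mu))\neq0$.

We realize $\Pi_\infty$ as in \eqref{eq:induced}, with inducing representation $D=\otimes_{j,v}D_{k_{j,v}}$. Let $C=\prod_v{\rm SO}(2)^n\subset K\cap R_\infty$ be the block diagonal torus. Let $\pm e_{j,v}$ be its weights on the $j$-th block at $v$, and let $\kappa$ be its character of weight $\sum k_{j,v}e_{j,v}$.

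\smallskip
\noindent{\it Step 1: The functional.}
On the Whittaker model of $D_k$, Hecke's integral $\int_{\R^\times}W(\diag(y,1))\,d^\times y$ is a continuous functional, invariant under the diagonal torus. On the vectors of weight $\pm k$ it is a non-zero multiple of $\int_0^\infty y^{k/2}e^{-2\pi y}\,d^\times y>0$. Let $\lambda_D$ be the product of these functionals. Then $\lambda_D(\phi)\neq0$ for a vector $\phi\in D$ on which $C$ acts by $\kappa$.

The group $R\cap H$ is the upper triangular Borel subgroup of $H$. Its modulus character is the restriction of $\delta_R^{1/2}$, since both take the value $\prod_{i<j}|y_iy'_i/y_jy'_j|$ on $\diag(y_1,y'_1,\dots,y_n,y'_n)$. So for $f\in\Pi_\infty$ the function $h\mapsto\lambda_D(f(h))$ is a density on $(R\cap H)_\infty\backslash H_\infty$. Its integral
$$\lambda(f):=\int_{K_H}\lambda_D(f(k))\,dk,\qquad {\rm vol}(K_H)=1,$$
is therefore a product of continuous $H(F_v)$-invariant functionals.

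\smallskip
\noindent{\it Step 2: The vector $x_\mu$ has a non-zero component of weight $\kappa$.}
Let $Y\in i\,{\rm Lie}(C)$ be given by $e_{j,v}(Y)=n-j+1$. At each place its eigenvalues $\pm1,\dots,\pm n$ are distinct. So the signs of the eigenvalues of ${\rm ad}\,Y$ give a triangular decomposition $\g_\C=\n^-\oplus\mathfrak c\oplus\n^+$, and also a decomposition $\p=\p^-\oplus\p^0\oplus\p^+$. Since $\theta$ inverts $C$, it interchanges $\n^+$ with $\n^-$ and $\p^+$ with $\p^-$. This has two consequences.

First, the identity $X=(X+\theta X)-\theta X$ shows that $\n^+\subset\h_\C+\n^-$, and so $\g_\C=\h_\C+\mathfrak c+\n^-$. A lowest weight vector $z\in E_\mu$ therefore generates $E_\mu$ under $\h_\C$, and hence $T_\mu(z)\neq0$. The weight of $z$ under $C$ is $-\sum2\mu_{j,v}e_{j,v}$.

Secondly, $\p_H\cap\p^-\subset\p^+\cap\p^-=0$. The weights of $\p^+$ are $e_{i,v}\pm e_{j,v}$ for $i<j$, and $2e_{j,v}$, each occurring once. Their number is $b$ and their sum is $\sum2(n-j+1)e_{j,v}$. So $\p/\p^-$ has dimension $t$, and $\p_H\to\p/\p^-$ is an isomorphism. If $\omega$ is a non-zero alternating $t$-form on $\p/\p^-$, then $\omega(X_H)\neq0$.

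Define a linear form $\alpha$ on $V$ by $\alpha(X\otimes T)=\omega(X)T(z)$. We have just seen that $\alpha(x_\mu)\neq0$. Adding the two weights and comparing with \eqref{eq:induced}, we find
$$\alpha(cy)=\kappa(c)\alpha(y)\qquad(c\in C,\ y\in V).$$

\smallskip
\noindent{\it Step 3: Frobenius reciprocity.}
We have $K\cap R_\infty=C\rtimes\Gamma$, where $\Gamma\subset K_H$ consists of the elements which have the form $\diag(\pm1,1,\dots,\pm1,1)$ at each place. The map $y\mapsto\alpha(y)\phi$ from $V$ to $D$ is $C$-equivariant, so
$$\beta(y):=\sum_{\gamma\in\Gamma}\alpha(\gamma^{-1}y)\,\gamma\phi$$
is $(K\cap R_\infty)$-equivariant. Hence $\mathcal A(y)(k):=\beta(ky)$, for $k\in K$, defines an element $\mathcal A\in\Hom_K(V,\Pi_\infty)$. As $x_\mu$ is fixed by $K_H$ and $\lambda_D$ is invariant under $\Gamma$,
$$\lambda(\mathcal A(x_\mu))=\lambda_D(\beta(x_\mu))=|\Gamma|\,\alpha(x_\mu)\,\lambda_D(\phi)\neq0.$$
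This proves the theorem.
\end{proof}

\subsection{Proof of Thm.\ \ref{thm:ext}}
Combine \eqref{eq:linear} with Prop.\ \ref{prop:residue}, for $w=0$ and $\hat\Phi_\infty(0)=1$. For every $\sigma$ we get
$$\M_H\big(p^t(\sP)^{-1}F^t_{\sP}({}^\sigma\xi_f)\big)=r\cdot\frac{L^S(\tfrac12,\sP)\,\Res_{s=1}L^S(s,\sP,\Lambda^2)}{p^t(\sP)\,p^t(\sP_\infty)}.$$
By \eqref{eq:periods} and \eqref{eq:symbols}, the left side is the image under $\sigma$ of its value for $\sigma=1$. Since $r\in\Q^\times$ does not depend on $\sigma$, this is the asserted identity with $L^S(\tfrac12,\cdot)$ in place of the full finite $L$-value. The missing Euler factors are finite and non-zero, and they satisfy $\sigma(L(\tfrac12,\Pi_v))=L(\tfrac12,\sP_v)$, by \cite[Prop.\ 3.17]{raghuram}. \qed

\section{Rationality for the Rankin--Selberg $L$-function}
Here no assumption is made on the exterior square $L$-function.

\subsection{The integral of Jacquet--Shalika}
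For Whittaker functions $\xi_v$ and $\xi'_v$ with respect to $\psi$ and $\psi^{-1}$, and for $\Phi'_v\in\mathscr S(F_v^{2n})$, let
$$\Psi_v(s;\xi_v,\xi'_v,\Phi'_v):=\int_{U(F_v)\backslash G(F_v)}\xi_v(g)\,\xi'_v(g)\,\Phi'_v(\e g)\,|\det g|^s\,dg.$$
We use the following results of \cite{JS}, see also \cite[\S\S2.1--2.2]{BR}. These integrals converge absolutely for $\Re(s)\geq1$, and they equal $L(s,\Pi_v\times\Pi_v)$ for unramified data. As $\Pi$ is self-dual, $L^S(s,\Pi\times\Pi)$ has a simple pole at $s=1$. The residue of $\prod_v\Psi_v$ at $s=1$ is $\frac{1}{2dn}\hat\Phi'(0)\int_{[G]}\varphi\varphi'$, where $\varphi$ and $\varphi'$ are the corresponding cusp forms. The constant is found as after Thm.\ \ref{thm:BF}.

Fix a positive $\Phi'_\infty$ of integral $1$, and let $B(\xi_\infty,\xi'_\infty)$ be the product of the integrals $\Psi_v$ at $s=1$ over the real places. At a finite place $v\in S$, Lem.\ \ref{lem:test} shows that $\Psi_v(1;{}^\sigma\xi_v,{}^\sigma\xi'_v,\Phi'_v)$ is a positive rational number independent of $\sigma$. Hence there is $r'\in\Q_{>0}$ such that, for all $\sigma$,
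\begin{equation}\label{eq:petersson}
\int_{[G]}\varphi(g)\varphi'(g)\,dg=r'\,\Res_{s=1}L^S(s,\sP\times\sP)\;B(\xi_\infty,\xi'_\infty),
\end{equation}
where $\varphi,\varphi'\in\sP$ correspond to $\xi_\infty\otimes{}^\sigma\xi_f$ and $\xi'_\infty\otimes{}^\sigma\xi'_f$.

\subsection{The second archimedean period}\label{sect:RSarch}
By \eqref{eq:petersson}, the pairing $B$ is $G_\infty$-invariant. It is non-degenerate, since complex conjugation interchanges the two Whittaker models of the self-dual unitary representation $\Pi_\infty$, and $B(\xi_\infty,\bar\xi_\infty)>0$ for $\xi_\infty\neq0$. Together with the wedge product and $\langle\cdot,\cdot\rangle$, it gives a non-degenerate $K$-equivariant pairing
$$(\Lambda^t\p^\vee\otimes\Pi_\infty\otimes E_\mu)\times(\Lambda^b\p^\vee\otimes\Pi_\infty\otimes E_\mu)\longrightarrow\Lambda^{t+b}\p^\vee.$$
Let $c(\Pi_\infty)$ be the value on $X_G$ of the pairing of $[\Pi_\infty]^t$ with $[\Pi_\infty]^b$. The group $K$ acts on the target by $\epsilon_0\epsilon_1$. So the $\epsilon_0$-isotypic line on the left is paired perfectly with the $\epsilon_1$-isotypic line on the right, and $c(\Pi_\infty)\neq0$. This is the usual Poincar\'e duality, cf.\ \cite[Ch.\ I]{BW}. As in \cite[\S8.5]{grobner}, but with the scale of $\Phi'_\infty$ fixed as above, we put $p(\Pi_\infty):=c(\Pi_\infty)^{-1}$. The same applies to each $\sP$.

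\subsection{Proof of Thm.\ \ref{thm:RS}}
Apply \eqref{eq:petersson} to the coefficients of the two differential forms. This gives
$$\M_G\big(p^t(\sP)^{-1}F^t_{\sP}({}^\sigma\xi_f),\ p^b(\sP)^{-1}F^b_{\sP}({}^\sigma\xi'_f)\big)=r'\cdot\frac{\Res_{s=1}L^S(s,\sP\times\sP)}{p^t(\sP)\,p^b(\sP)\,p(\sP_\infty)}.$$
By \eqref{eq:periods} and \eqref{eq:symbols}, the left side is the image under $\sigma$ of its value for $\sigma=1$. The right side is non-zero, and $r'\in\Q^\times$ does not depend on $\sigma$. \qed

\section{Rationality for the symmetric square $L$-function}

\subsection{Proof of Thm.\ \ref{thm:sym}}
The function $L^S(s,\sP\times\sP)$ is the product of $L^S(s,\sP,\Sym^2)$ and $L^S(s,\sP,\Lambda^2)$, and it has a simple pole at $s=1$. So the reciprocal of the symmetric square $L$-function is holomorphic at $s=1$, with value
$$\frac{1}{L^S(1,\sP,\Sym^2)}=\frac{\Res_{s=1}L^S(s,\sP,\Lambda^2)}{\Res_{s=1}L^S(s,\sP\times\sP)}.$$
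Dividing the identity of Thm.\ \ref{thm:ext} by that of Thm.\ \ref{thm:RS} gives the result. \qed

\end{document}
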